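# Permanents and arcs of size $q+1$ in characteristic three

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper has two parts. The first uses residues and Koszul complexes to compute the permanent rank of an MDS code of length $q+1$ in characteristic three. The second applies this computation to a question of Segre [Seg]: *is every arc of size $q+1$ over $\mathbf F_q$, with $q$ odd, a normal rational curve?* Equivalently, is every MDS code of length $q+1$ a generalized Reed–Solomon code?

### History of the problem

An arc of rank $\ell$ is a set of points of $\mathbf P^{\ell-1}(\mathbf F_q)$, no $\ell$ of which lie in a hyperplane. Segre answered his question in ranks 3 and 4. Glynn [Gly] found an exception, of rank 5 over $\mathbf F_9$. Ball and Lavrauw [BL, Conjecture 22] conjecture that there is none for $6\le\ell\le q-5$.

The related question of the maximal size, the MDS conjecture, was settled over prime fields by Ball [Bal]. After the work of Fan [Fan], among others, Chen, Huang, Wu and Zhang [CHWZ] proved it in every characteristic.

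Han and Duan [HD] answered Segre's question positively in characteristic at least five, and in characteristic three when $\min(\ell,q+1-\ell)\le q/3$. The fields with $q\le 27$ had been treated earlier. What remains is $q=3^h\ge81$ and $q/3<\ell\le 2q/3$.

### Presentation of the first part

The *permanent rank* of a matrix [Yu] is the largest order of a square submatrix with nonzero permanent. Our first result holds in the whole remaining range.

**Theorem A.** *Let $q=3^h\ge27$ and $q/3<\ell\le 2q/3$. If $(I_\ell\mid B)$ generates an MDS code of length $q+1$ over $\mathbf F_q$, then $B$ has permanent rank exactly $q/3$.*

The complex of Section 3, the extraction of one coefficient of a polarization, and the removal of the factors $\tau$ in Section 4 come from [CHWZ, §5], where they serve to exclude size $q+2$. At size $q+1$ there is no contradiction to reach. We apply these tools to a different class and identify what survives.

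### Presentation of the second part

**Theorem B.** *Let $q=3^h\ge27$ and $2\le\ell\le q-1$. If*
$$\min(\ell,\,q+1-\ell)\ \le\ \frac q3+\max\Big(2,\sqrt{q/24}\Big),$$
*then every arc of rank $\ell$ and size $q+1$ over $\mathbf F_q$ is a normal rational curve.*

For every $q=3^h\ge81$ this goes beyond the bound $q/3$ of [HD].

### What remains open

Theorem B does not settle Segre's question completely. The ranks between its bound and $(q+1)/2$, and their duals, remain open. The conclusion states the missing step.

# Part I. Residues and permanents

## 1. Notation and setting

The field $\mathbf F=\mathbf F_q$ has characteristic three. We regard an arc of rank $\ell$ as a family $(X_c)_{c\in E}$ of linear forms on an $\ell$-dimensional space $\mathcal X$, any $\ell$ of which form a basis. A nonzero relation among them therefore has at least $\ell+1$ terms.

The arc is *classical* if it lies on a normal rational curve. A *vertex* is a nonzero vector at which $\ell-1$ of the forms vanish. The *projection from* $J$ is the arc formed by the other forms modulo the $X_a$, $a\in J$. We write $X_I=\prod_{c\in I}X_c$.

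The cubes $X_c^3$ also form an arc of rank $\ell$. Put
$$C_E=\Big\{v\in\mathbf F^E:\sum v_cX_c^3=0\Big\},\qquad W=C_E^\perp=\{(X_c(x)^3)_c : x\in\mathcal X\}.$$
The coordinate forms $V_c$ on $C_E$ are an arc whose rank is the *corank* $|E|-\ell$. Removing a label $c$ amounts to setting $V_c=0$.

A *functional of order $e$* is a linear form $G$ on $\mathbf F[x]_e$. Polynomials act by $(fG)(g)=G(fg)$. The *kernel* of $G$ is the space of linear forms that kill it, and its *rank* is the codimension of the kernel. We call $G$ *squarefree* if $X_c^2G=0$ for all $c$.

Let $T$ be the quotient of $\mathbf F[x]$ by the cubes of linear forms. It is Gorenstein with socle in degree $2\ell$. We identify $T_{2\ell-e}$ with the functionals of order $e$ that are killed by the cubes.

**Setting.** Duality exchanges the ranks $\ell$ and $q+1-\ell$. It preserves classicality and the permanent rank. We therefore fix an arc $(X_c)_{c\in\Omega}$ with
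$$q=3m\ge27,\qquad|\Omega|=q+1,\qquad \ell=m+d,\qquad 1\le d\le\tfrac{m+1}2 .$$
Put $j=m+1-d$ and $C=C_\Omega$. The corank is $k=m+j\ge\ell$. Since $a^{3m}=a$ in $\mathbf F$, we have two polynomial identities, as in [CHWZ, (4.1)]:
$$\sum_c V_cX_c^3=0,\qquad \sum_c V_c^mX_c=0. \tag{1}$$

## 2. Residues and Koszul complexes

Let $(V_c)$ and $(X_c)$ be any two arcs on $E$, of ranks $\kappa,\ell\ge2$, in separate variables $v$ and $x$. Put $f_c=V_cX_c$. If $|E|\ge\kappa+\ell-1$, the $f_c$ have no common zero on $\mathbf P=\mathbf P^{\kappa-1}\times\mathbf P^{\ell-1}$.

**Lemma 2.1.** *Let $|E|=\kappa+\ell-1$ and $|K|=\kappa-1$. Let $g(v)$ be a form of degree $\ell-1$ that is nonzero at the vertex defined by the $V_c$, $c\in K$. Then $gX_K\notin(f_c:c\in E)$. The same holds with the two arcs exchanged.*

*Proof.* Choose $c_0\notin K$. The other $f_c$ meet transversally in a finite set $\Sigma$. The residue formula ([Lip, ch. 12]; see [Cou] for surfaces and for its reading as an orthogonality relation) gives nonzero weights $w_z$ such that $\sum_\Sigma w_zh(z)=0$ for every $h$ of bidegree $(\ell-2,\kappa-2)$. Hence $h\mapsto\sum w_zh(z)/f_{c_0}(z)$ kills the ideal in bidegree $(\ell-1,\kappa-1)$. The form $gX_K$ is nonzero at exactly one point of $\Sigma$. ∎

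Let $\mathcal K(E)=\Lambda(\mathbf F^E)\otimes\mathbf F[v,x]$. Its generators are $e_c$, the contractions are $\partial_c$, and the differential is $D=\sum f_c\partial_c$. An element has *degree $(t,a,b)$* if it has exterior degree $t$, degree $a$ in $v$ and degree $b$ in $x$. The next lemma is a variant of [CHWZ, Lemma 4.2].

**Lemma 2.2.** *Let $|E|=\kappa+\ell-\epsilon$ with $\epsilon\in\{0,1\}$. A closed element of degree $(t,a,b)$ with $t\ge2-\epsilon$ is a boundary, provided that ($a\ge1$ or $b<\kappa$) and ($b\ge1$ or $a<\ell$).*

*Proof.* The Koszul complex of sheaves on $\mathbf P$ is exact. It therefore suffices that $H^{i-1}(\mathcal O(a-i,b-i))=0$ for $2\le i\le|E|-t$. By the Künneth formula this can fail only in three cases:

- $i=\kappa$, $a=0$ and $b\ge\kappa$;
- $i=\ell$, $b=0$ and $a\ge\ell$;
- $i=\kappa+\ell-1$.

The hypotheses exclude all three. ∎

Unless stated otherwise, $V$ is from now on the arc on $C_E$. Then $\alpha=\sum X_c^2e_c$ is closed, so multiplication by $\alpha$ anticommutes with $D$.

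**Lemma 2.3.** *Multiplication by $\alpha$ is exact in exterior degrees below $\ell$. A nonzero squarefree functional of order $e$ gives an element of degree $(\ell,0,\ell-e)$ that is killed by $\alpha$ and is not a multiple of $\alpha$. Both assertions only require the $X_c$ to span.*

*Proof.* For a basis $S$, the squares form a regular sequence. The cohomology is then $Q=\mathbf F[x]/(X_s^2:s\in S)$, in degree $\ell$. Add the other labels one at a time. The long exact sequence preserves the vanishing below $\ell$, and identifies $H^\ell$ with the annihilator in $Q$ of all the squares. Since $Q$ is Gorenstein with socle in degree $\ell$, this annihilator is the space of squarefree functionals. ∎

**Proposition 2.4.** *If an arc of rank $\ell$ and corank at least $\max(\ell,2)$ has a nonzero squarefree functional of order $e$, then $2e\le\ell+1$.*

*Proof.* Suppose that $2e\ge\ell+2$. Put $\delta=\ell-e$, and let $Z_0$ be the element given by Lemma 2.3.

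**Step 1. Descent.** The exactness of $\alpha$ gives, successively, elements $Z_i$ of degree $(\ell-2i,i,\delta-i)$ with $DZ_i=\alpha Z_{i+1}$. We have $Z_{\delta+1}=0$.

**Step 2. Ascent.** Start from $H_{\delta+1}=0$. We construct $H_i$ with $Z_i=DH_i-\alpha H_{i+1}$ by decreasing induction. Indeed, $Z_i+\alpha H_{i+1}$ is closed and has exterior degree at least 2, so Lemma 2.2 applies.

The element $H_0$ has negative degree in $v$, so it is zero. Thus $Z_0=-\alpha H_1$, a contradiction. ∎

Projecting from the labels that kill a functional gives the following.

**Corollary 2.5.** *On $\Omega$, a nonzero squarefree functional of order $e\ge1$ is killed by at most $\ell+1-2e$ of the forms $X_c$.*

## 3. Polarization

Let $(L_c)$ and $(V_c)$ be two arcs on $E$, in variables $y$ and $v$. Inside $\Lambda(\mathbf F^E)\otimes\mathbf F[x,y,v]$ put
$$M_t=\bigoplus_{|I|=t}\ \prod_{c\in I}(L_c,V_c)\,e_I,\qquad\Delta=\sum X_c\partial_c .$$
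The algebra $M$ is generated by $\varepsilon_c=V_ce_c$ and $\varepsilon'_c=L_ce_c$. Filter it by the number $p$ of factors $\varepsilon_c$. If $p$ is less than the rank of $L$, the $p$-th graded piece is
$$\bigoplus_{|J|=p}\varepsilon_J\,\mathcal K(E\setminus J)\otimes\mathbf F[v]. \tag{2}$$
Here $\mathcal K(E\setminus J)$ is built on the $\varepsilon'_c$ and on the projection of $L$ from $J$. The operator $\Delta$ acts on it as $\pm D$.

To see this, take a relation $\sum_{|J|\le p}g_JV_JL_{I\setminus J}=0$ and a set $J$ with $|J|=p$. Restricting to $L_a=0$ $(a\in J)$ shows that $g_J\in(L_a:a\in J)$. Conversely, multiplication by such an $L_a$ lowers the filtration. The roles of $y$ and $v$ can be exchanged.

In the rest of this section, $y$ and $v$ both range over $C_E$, of dimension $\kappa$, and $L_c=V_c(y)$. Put $\alpha_y=\sum X_c^2\varepsilon'_c$. Multiplication by $\alpha_y$ anticommutes with $\Delta$, and it acts on (2) as $\pm\alpha$.

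**Lemma 3.1.** *Let $Z\in M_t$ be homogeneous, of degree $b$ in $x$.*

1. *Suppose that $Z$ is $\Delta$-closed, of degree $u\le\kappa-2$ in one of $y,v$ and of degree $w$ in the other. If $b\ge1$, $t\ge u+2$ and $b+t-w<\kappa$, then $Z$ is a boundary.*
2. *Suppose that $\alpha_yZ=0$, and that $Z$ has degree less than $\ell$ in $y$ and less than $\kappa$ in $v$. Then $Z\in\alpha_yM$.*

*Proof.* For (1), only the pieces with $p\le u$ occur. Such a piece has degree $(t-p,\,w-t+p,\,b)$. If the middle degree is zero, then $b<\kappa-p$. So Lemma 2.2 applies to every piece.

For (2), the exterior degree in $\mathcal K(E\setminus J)$ is at most the degree in $y$. Apply Lemma 2.3. ∎

Let $Z^{(u)}$ be the coefficient of $z^u$ in $Z(x,y,y+zv)$. This operation preserves $M$ and commutes with $\Delta$ and $\alpha_y$.

**Proposition 3.2.** *Let $s\in\{1,2\}$, and let $E$ be obtained by removing $3-s$ labels from $\Omega$. Let $Z\in M_s$ be closed, of degrees $1,\,s-1,\,m-s$ in $x,y,v$, and suppose that $\alpha_yZ$ is a boundary. Let*
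$$m-1-d-s\le u\le m-1-d .$$
*Then there is $Z'\in M_{2m-2-s}$, of degrees $m-s,\ 2m-2-s-u,\ u$ in $x,y,v$, such that $\omega=\alpha_yZ'$ is closed. If $\omega=0$, then $Z^{(u)}$ is a boundary.*

*Proof.* Here $\kappa=2m-2-d+s>m$ and $1\le u\le m-2$. Put $N=m-1-s$. We construct $Z_i\in M_{2i+s}$ for $i\le N$, with $\Delta Z_{i+1}=\alpha_yZ_i$. At each stage $\alpha_yZ_i$ is closed, of exterior degree $t=2i+s+1$ and of degree $b=i+3$ in $x$.

**Step 1. Before polarization.** Start with $Z_0=Z$. The hypothesis provides $Z_1$. Suppose that $i\ge1$ and $t\le u+1$. The degree of $\alpha_yZ_i$ in $y$ is $i+s\le\min(t-2,u)$. Moreover
$$b+t-(m-s)\le 2u+4-m<\kappa .$$
Lemma 3.1(1) provides $Z_{i+1}$.

**Step 2. After polarization.** Replace every $Z_i$ obtained so far by $Z_i^{(u)}$. Suppose that $t\ge u+2$ and $i<N$. Then $\alpha_yZ_i$ has degree $w=i+m-u$ in $y$, and
$$b+t-w\le m-s+u<\kappa .$$
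The same lemma continues the construction up to $Z'=Z_N$.

**Step 3. The case $\omega=0$.** Every $Z_i$ has degree at most $2m-2-s-u<\ell$ in $y$. Lemma 3.1(2) gives, by decreasing induction from $H_{N+1}=0$, elements $H_i$ with $Z_i=\alpha_yH_i-\Delta H_{i+1}$. Since $H_0$ has negative degree in $x$, we obtain $Z^{(u)}=-\Delta H_1$. ∎

## 4. A nonzero class

By (1), the element $\beta=\sum V_c^{m-1}e_c$ is closed in $\mathcal K(\Omega)$. Lemma 2.2 gives $\gamma$ of degree $(3,m-2,1)$ with $D\gamma=\alpha\beta$. Hence
$$D(\partial_a\partial_b\gamma)=\pm\big(X_a^2V_b^{m-1}-X_b^2V_a^{m-1}\big). \tag{3}$$
Let $\sigma^{ab}$ be the restriction of $\partial_a\partial_b\gamma$ to $V_a=V_b=0$. It is a closed element of $\mathcal K(\Omega\setminus\{a,b\})$, of degree $(1,m-2,1)$.

**Lemma 4.1.** *For $c\ne a,b$, the element $X_c^2\sigma^{ab}$ becomes a boundary on setting $V_c=e_c=0$.*

*Proof.* Work in $\mathcal K(\Omega\setminus\{a,b,c\})$, and write $\simeq$ for equality modulo boundaries. Let $g$ be the restriction of $\partial_c\partial_a\partial_b\gamma$.

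The closed 2-form $\alpha\sigma^{ab}$ is a boundary. Applying $\partial_c$ gives $X_c^2\sigma^{ab}\simeq g\alpha$. The same holds after a cyclic permutation of $a,b,c$.

The closed 4-form $\alpha\gamma$ is also a boundary. Applying $\partial_c\partial_a\partial_b$ gives
$$0\simeq X_c^2\sigma^{ab}+X_a^2\sigma^{bc}+X_b^2\sigma^{ca}-g\alpha\simeq2g\alpha .$$
The lemma follows. ∎

**Proposition 4.2.** *For each $b$, there are at least $k+1$ labels $a$ such that $\sigma^{ab}$ is not a boundary.*

*Proof.* Put $\tau=V_b$, $E=\Omega\setminus\{b\}$ and $R=\mathbf F[v,x]/(f_c:c\in E)$, where $v$ ranges over $C$. Let $\mathfrak a$ be the ideal of those $g\in\mathbf F[v]$ for which
$$X_c^2g\in(V_c)+(f_{c'}:c'\in E\setminus\{c\})\quad\text{for all }c\in E. \tag{4}$$
Suppose that the proposition fails.

**Step 1. The form $\tau^{m-2}$ lies in $\mathfrak a$.** If $\sigma^{ab}$ is a boundary, then $\partial_a\partial_b\gamma=DU+V_a\sigma_1+\tau\sigma_2$, where no term involves $e_a$ or $e_b$. Apply $D$, use (3), set $V_a=0$ and divide by $\tau$. This gives (4) for $c=a$ and $g=\tau^{m-2}$. Hence $X_a^3\tau^{m-2}=0$ in $R$.

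By (1), this equality also holds for $a=b$. It thus holds for at least $\ell$ labels, and so for all labels by linearity.

For $c\in E$, write $X_c^3\tau^{m-2}=\sum f_{c'}h_{c'}$. Modulo $X_c$, the $h_{c'}$ with $c'\ne c$ define a closed 1-form. This form is a boundary, by Lemma 2.2 with $\epsilon=1$. We may therefore take these $h_{c'}$ divisible by $X_c$. Dividing by $X_c$ gives (4).

**Step 2. A closed form attached to $\tau g\in\mathfrak a$, where $\deg g=m-3$.** Let $\widetilde M$ be the complex of Section 3 on $E$, with $y\in C_E$ and $v\in C$. Filter it by the number of factors $\varepsilon'_c$. Lemma 2.2 applies to its graded pieces with $\epsilon=1$.

Together with (4), this shows that $\tau g\,\alpha_y=\Delta\widetilde Z$ for some $\widetilde Z\in\widetilde M_2$. It also shows that $\alpha_y\widetilde Z$ is a boundary, since this is a closed 3-form of degree 2 in $y$. So the restriction $Z$ of $\widetilde Z$ to $\tau=0$ satisfies the hypotheses of Proposition 3.2 with $s=2$.

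**Step 3. The form $Z$ is a boundary.** Among the three allowed values, choose $u\equiv1\pmod3$. We have $m+u<k-1$, so $\omega$ is a boundary by Lemma 3.1(1). Its exterior degree equals its total degree in $(y,v)$, so $\omega=0$. Thus $Z^{(u)}$ is a boundary.

The closed form $\varphi(v)=Z(v,v)$ is a boundary by Lemma 2.2. So is its derivative $\partial_y\varphi$.

Substitute $(v,\,v+ty)$ for $(y,v)$ in $Z^{(u)}$, and take the coefficient of $t$. Put $p=(1+z)v+zty$. Since $Z$ is linear in its first argument,
$$(1+z)Z(v,p)=\varphi(p)-zt\,Z(y,p).$$
The coefficient in question is therefore $\binom{m-3}{u-1}(\partial_y\varphi-Z)$. The binomial coefficient is nonzero modulo 3, because $(1+z)^{m-3}=(1+z^3)^{m/3-1}$. Hence $Z$ is a boundary.

**Step 4. Conclusion.** After subtracting a boundary, $\widetilde Z$ is divisible by $\tau$. The quotient lies in $\widetilde M_2$, because $\tau,V_c,V_{c'}$ are independent. Hence $g\alpha_y$ is a boundary in $\widetilde M$. Its coefficient of $e_c$, reduced modulo $V_c$, gives (4). So $g\in\mathfrak a$.

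We can thus replace the factors of $\tau^{m-2}$, one at a time, by arbitrary linear forms. It follows that $\mathfrak a$ contains every form of degree $m-2$. Then $V_IX_c^{k-1}=0$ in $R$ for $I\subset E$ with $|I|=\ell-1$ and $c\in E\setminus I$. This contradicts Lemma 2.1. ∎

## 5. The permanent theorem

**Proposition 5.1.** *Suppose that $\sigma^{ab}$ is not a boundary. Let $E=\Omega\setminus\{a,b\}$ and $u\in\{j-3,\,j-2\}$. There is a nonempty family $\mathcal J_u^{ab}$ of $u$-subsets of $E$ with the following properties.*

1. *Every $(u-1)$-subset of a member lies in at least $k-1$ members.*
2. *If $u=j-3$, then $X_{E\setminus J}=0$ in $T$ for every member $J$.*
3. *If $u=j-2$, then for every member $J$ there is a relation $\sum_{c\in E\setminus J}\lambda_cX_c^2=0$. The $\lambda_c$ are linear forms, and $\lambda_c\notin\mathbf FX_c$ for some $c$.*

*Proof.* **Step 1. The family.** Replace $e_c$ by $\varepsilon_c$ in $\sigma^{ab}$. This gives a closed element $Z\in M_1$. Filtering by the number of factors $\varepsilon'_c$, we see from Lemmas 4.1 and 2.2 that $\alpha_yZ$ is a boundary. Apply Proposition 3.2 with $s=1$.

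Setting $v=y$ in $Z^{(u)}$ gives $\binom{m-1}u\sigma^{ab}=\pm\sigma^{ab}$. Hence $Z^{(u)}$ is not a boundary, and $\omega\ne0$.

By degree, $\omega=\sum_{|J|=u}\varepsilon_J\omega_J$, where $\omega_J\in\mathcal K(E\setminus J)$ has degree $(t,0,m+1)$ with $t=2m-2-u$. By (2), each $\omega_J$ is closed and is a multiple of $\alpha$. Let the family consist of the sets $J$ with $\omega_J\neq0$.

Write $\omega_J=\sum\omega_{J,I}e_I$ and put $P_J=\sum\omega_{J,I}X_Ie_I$. Closedness says that $P_J\in\Lambda^t(W|_{E\setminus J})\otimes\mathbf F[x]$. Restriction to $E\setminus J$ is injective on $W$, so we regard $P_J$ as an element of $\Lambda^tW\otimes\mathbf F[x]$.

**Step 2. Proof of (1).** Substituting $\varepsilon'_c/X_c$ for $e_c$ sends $W$ to $\Delta$-closed elements, and $\omega=\sum\varepsilon_JP_J(\varepsilon'/X)$. Hence
$$0=\Delta\omega=\sum_{|J'|=u-1}\varepsilon_{J'}\Big(\sum_{c\notin J'}\pm V_cX_cP_{J'\cup c}\Big)(\varepsilon'/X).$$
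Restricting to $L_c=0$ $(c\in J')$ shows that the inner sum is zero. The $V_c$ form an arc of rank $k-2$. So this sum has either no nonzero term or at least $k-1$ of them.

**Step 3. Proof of (2).** Here $t=\ell$. So $P_J=hP$, where $P$ generates $\Lambda^\ell W$ and $\deg h=\ell+m+1=|E\setminus J|$. All coordinates of $P$ are nonzero. Hence $h$ is a nonzero scalar multiple of $X_{E\setminus J}$.

Take a basis $S\subset E\setminus J$. Since $\omega_J$ is a multiple of $\alpha$, we have $X_{E\setminus(J\cup S)}\in(X_s^2:s\in S)$. Multiply by $X_S$.

**Step 4. Proof of (3).** Here $t=\ell-1$. Put $I=E\setminus J$, and let $W_c\in W^*$ be the coordinate forms. The coordinates of $P_J$ are the determinants $\det\big((W_c)_{c\in I'},\,\xi\big)$, for some $\xi\in W^*\otimes\mathbf F[x]$ of degree $|I|$.

Such a coordinate is divisible by $X_{I'}$. Thus $\xi$ is proportional to $W_c$ on $X_c=0$, and it vanishes where two of these hyperplanes meet. It follows that
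$$\xi=\sum_c\lambda_c\,(X_I/X_c)\,W_c$$
with linear forms $\lambda_c$. Indeed, we can arrange this modulo $X_I$, and then absorb the remainder by adding multiples of $X_c$ to $\lambda_c$.

The equation $\alpha\omega_J=0$ says that $\xi$ vanishes on the vector $(X_c^3)_c$. That is, $\sum\lambda_cX_c^2=0$. If $\lambda_c=y_cX_c$ for all $c$, then $\sum y_cW_c=0$, so $\xi=0$. This is excluded. ∎

Fix $u$. Call a sequence $(c_1,\dots,c_i)$ of distinct labels *admissible* in either of two cases:

- $i\le1$;
- $\sigma^{c_2c_1}$ is not a boundary, and $\{c_3,\dots,c_i\}$ is contained in a member of $\mathcal J_u^{c_2c_1}$.

**Lemma 5.2.** *Let $\mathcal G$ be a nonempty family of $e$-subsets of $\Omega$, with $e\le u+2$. Suppose that every $(e-1)$-subset of a member lies in at least $\ell+1$ members. Then every admissible sequence of length $i<e$ that is contained in a member of $\mathcal G$ has at least two one-term extensions with both properties.*

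*Proof.* There are $k+\ell-i$ remaining labels. At least $\ell+1$ of them preserve containment in a member of $\mathcal G$. All of them preserve admissibility if $i=0$. At least $k+1$ do so if $i=1$, and at least $k-1$ do so if $i\ge2$. ∎

**Theorem 5.3.** *We have $X_I=0$ in $T$ whenever $|I|>\ell+m$. The family*
$$\mathcal G=\{J:\ |J|=j,\quad G_J:=X_{\Omega\setminus J}\ne0\text{ in }T\}$$
*is nonempty and satisfies the hypothesis of Lemma 5.2. Each $G_J$ is a squarefree functional of order $d$, killed by $X_a$ for $a\in J$.*

*Proof.* Let $e$ be the least size of a set $J$ with $G_J\ne0$. Let $\mathcal G$ be the family of such sets of size $e$. For $|J'|=e-1$ we have $G_{J'}=0$. Derivations act on $T$, so differentiating gives
$$\sum_{c\notin J'}X_c(x)\,G_{J'\cup c}=0\qquad(x\in\mathcal X). \tag{5}$$
Thus $J'$ lies in no member of $\mathcal G$, or in at least $\ell+1$ members.

Suppose that $e\le j-1$. Lemma 5.2 with $u=j-3$ gives a member of $\mathcal G$ contained in a set $\{a,b\}\cup J$ with $J\in\mathcal J_u^{ab}$. This contradicts Proposition 5.1(2). Hence $e\ge j$.

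For $J\in\mathcal G$, the functional $G_J$ has order $d+e-j$. By minimality it is killed by $X_a$ for $a\in J$. It is also killed by $X_c^2$ for $c\notin J$. Corollary 2.5 gives $e\le\ell+1-2(d+e-j)$, that is, $e\le j$. ∎

*Proof of Theorem A.* Let $S$ be the basis given by the identity block, and let $A\subset\Omega\setminus S$. The coefficients of $X_SX_A$ in $T$ are the permanents of order $|A|$ in the columns $A$ of $B$. So the permanent rank is at most $m$.

By (5), the elements of a member of $\mathcal G$ can be moved out of $S$ one at a time. This gives a nonzero permanent of order $m$. ∎

# Part II. Arcs

## 6. The rank $q/3+1$

**Lemma 6.1.** *Suppose that $\sum\lambda_cX_c^2=0$ in $T$, where the $\lambda_c$ are linear forms. If $U=\{c:\lambda_c\notin\mathbf FX_c\}$ is nonempty, then $|U|\ge(3\ell-1)/2$.*

*Proof.* Suppose that $2(|U|-1)\le3\ell-4$, and let $c\in U$. We can cover $U\setminus\{c\}$ twice by three sets $A,A',A''$ that avoid $c$, of sizes at most $\ell-2,\ \ell-1,\ \ell-1$. We can also require that $\lambda_c$ lie outside the span of the forms indexed by $A\cup\{c\}$. If $|U|<\ell$, take $A=\emptyset$. Otherwise, first choose such a set $A\subset U$ of size $\ell-2$.

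Choose $x$ vanishing on $A\cup\{c\}$, with $\lambda_c(x)\ne0$. Choose $x'$ and $x''$ vanishing on $A'$ and $A''$ respectively, but not at $c$. The operator $\partial_x\partial_{x'}\partial_{x''}$ kills the cubes and every term of the relation except the term $c$. This is a contradiction. ∎

**Proposition 6.2.** *If $d=1$, the arc is classical.*

*Proof.* Here $|\Omega|=3\ell-2$ and $k=2\ell-2$.

**Step 1. Tangents.** Fix a label $a$. By Lemma 2.1 there is a linear form $\operatorname{Res}$ in bidegree $(m,k-1)$ that kills $(f_c:c\ne a)$ and is nonzero on some $V_a^mX_K$. Put $\pi(h)=\operatorname{Res}(V_a^{m-1}h)$. By (1), $\pi$ also kills $f_a$. By (3), it kills the cubes $X_c^3$.

The functional $h(x)\mapsto\pi(V_ch)$ is therefore an element of $T_3$ killed by $X_c$. Write it as $\lambda_cX_c^2$. These elements are not all zero, and
$$\sum w_c\lambda_cX_c^2=0\ \text{ in }T\qquad\text{for all }w\in W. \tag{6}$$
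The set $U=\{c:\lambda_c\notin\mathbf FX_c\}$ thus has at least $\ell+1$ elements. Choose $w$ with $\ell-1$ zeros in $U$. Lemma 6.1 then gives $|U|\ge2\ell$.

Let $\epsilon^2=0$. Extend the map $u\mapsto(X_c(u)+\epsilon\lambda_c(u))_c$ to an algebra homomorphism
$$\operatorname{Sym}\mathcal X\to\mathbf F[\epsilon]^\Omega,\qquad g\mapsto\bar g+\epsilon\nabla g .$$
By (6), $\nabla(\operatorname{Sym}^3\mathcal X)\subset C$. Define $\Psi(g)=\sum_c(\nabla g)_c$ on $\operatorname{Sym}^6\mathcal X$. This form kills the multiples of cubes. We shall prove that $\Psi=0$.

**Step 2. A generic rank.** Put $\mu_c=X_c(u)\lambda_c-\lambda_c(u)X_c$. We claim that for generic $u$ the $\mu_c$ have rank $\ell-1$. This is a case of Lovász's theorem on generic hyperplane sections [Lov]. We include a proof.

Put $\nu_c=X_c/X_c(u)$. Take a minimal relation $\sum a_c\mu_c=0$ on $U$, and let $S$ be the span of the $\mu_c$ that occur in it. Differentiating in $u$ shows that $\sum a_c\,\nu_c\wedge\mu_c\in\Lambda^2S$. By minimality, the corresponding $\nu_c$ are all congruent modulo $S$.

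Consider a connected component of rank $\rho$ of the matroid $(\mu_c)_{c\in U}$. By the above, its forms $X_c$ span at most $\rho+1$ dimensions. If the total rank were at most $\ell-2$, each component would have at most $\rho+1\le2\rho$ labels. This would give $|U|\le2\ell-4$, and the claim follows.

So some minor $p(u)$, of degree $\ell-1$, is a nonzero polynomial. Call a vertex $u$ *good* if $p(u)\ne0$.

**Step 3. Good vertices.** Let $u$ be good, with zero set $A$. We have
$$\nabla(u^2w)=\bar u\cdot\mu(w),\qquad\nabla(uw^2)=-\bar w\cdot\mu(w).$$
If the first word is zero, the second is a word of $C$ supported on $A$, so it is also zero. On $A$ we have $\mu(w)=-\bar w\,\nabla u$. It follows that $\mu(w)=0$, and so $w\in\mathbf Fu$. Comparing dimensions gives
$$\nabla(u^2\mathcal X)=\{v\in C:v|_A=0\}. \tag{7}$$

Choose vectors $x_a$ $(a\in A)$ dual to the forms $X_a$. Let $g=x_ax_b$ with $a\ne b$. The word $\nabla(ug)$ vanishes on $A$, so $\nabla(ug-u^2w)=0$ for some $w$. Multiplying two such cubics gives $\Psi(u^2gg')=0$. The products $gg'$ span the quartics modulo $u$ and the cubes. Hence $\Psi(u^2h)=0$ for every quartic $h$.

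**Step 4. The vanishing of $\Psi$.** Among any $e+\ell-1$ labels, the products of $e$ distinct forms are a basis of $\mathbf F[x]_e$, dual to the vertices up to scalars. So a form of degree $e\le2\ell-1$ that vanishes at all vertices is zero. Applying this to $p(u)\Psi(u^2h)$ gives $\Psi=0$. Applying it to $p$ shows that a good vertex exists.

Let $A$ be the zero set of a good vertex, and let $a\in A$. The line defined by $A\setminus\{a\}$ carries $2\ell$ vertices, hence another good one. By (7), a linear form on $C$ that kills $\nabla(\operatorname{Sym}^3\mathcal X)$ lies in the span of the $V_c$ with $c\in A\setminus\{a\}$. This holds for every $a\in A$, so the form is zero. Therefore $\nabla(\operatorname{Sym}^3\mathcal X)=C$.

**Step 5. Quadrics.** Let $Y$ be any set of $2\ell-1$ labels, and let $u$ be the vertex with support $Y$. Suppose that $\nabla(ug)=0$ with $g\in\operatorname{Sym}^2\mathcal X$.

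By Step 4, the word $\overline{ug}$ lies in $C^\perp=W$. It vanishes outside $Y$, so it equals $t\bar u^3$ for a scalar $t$. Hence $g-tu^2$ maps to zero in $\mathbf F[\epsilon]^Y$. The image of $\operatorname{Sym}^2\mathcal X$ in $\mathbf F[\epsilon]^Y$ therefore has dimension at most $k+1=2\ell-1$.

The $2\ell-1$ squares $X_c^2$ $(c\in Y)$ are independent [HD, Lemma 2]. So for $b\in U\cap Y$ we can write
$$X_b\lambda_b=\sum_{c\in Y}t_cX_c^2 .$$
We claim that $t_c\ne0$ for all $c\ne b$. Otherwise at most $2\ell-3$ labels other than $b$ occur. Choose $x$ vanishing at $b$ and at $\ell-2$ of them, with $\lambda_b(x)\ne0$. Choose a vertex $x'$ vanishing at the other $\ell-1$. Applying $\partial_x\partial_{x'}$ gives a contradiction.

Any set of $2\ell$ labels meets $U$. Comparing two of its subsets $Y$ shows that its squares are dependent. Thus the squares span a space of dimension $2\ell-1$. An arc with this property and with more than $2\ell$ points is classical, by Castelnuovo's lemma [HD, Lemma 2]. ∎

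## 7. The following ranks

For $J\in\mathcal G$, the projection from $J$ has rank $2d-1$ and carries the functional $G_J$. A *tangent* of a functional $G$ at $c$ is a form $\lambda_c\notin\mathbf FX_c$ with $X_c\lambda_cG=0$.

**Lemma 7.1.** *Let $d\ge3$, $J\in\mathcal G$ and $I=\Omega\setminus J$. Suppose that $\sum_{c\in I}\lambda_cX_c^2=0$, with $\lambda_c\notin\mathbf FX_c$ for some $c$. Then, on the projection from $J$, the functional $G_J$ has tangents at $m/2$ labels or more.*

*Proof.* Multiplying the relation by $X_{I\setminus c}$ gives $X_c\lambda_cG_J=0$. Let $U$ be the set of labels $c\in I$ for which $\lambda_c$ is not in the span of $X_c$ and the $X_a$, $a\in J$. Suppose that $|U|<m/2$. Then $|U|+2d-2\le\ell$.

Fix $a\in J$. For $c\in I\setminus U$, let $t_c$ be the coefficient of $X_a$ in $\lambda_c$, and let $P$ be the set of $c$ with $t_c\neq0$. We claim that $|P|\le1$.

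For $b\in I$ put $H_b=X_aG_{(J\setminus a)\cup b}$. This functional is squarefree of order $d-1$, and it is killed by the forms indexed by $J\cup\{b\}$. By (5),
$$\sum_{b\in I}X_b(x)H_b=0. \tag{8}$$
By (5) and Corollary 2.5, at least $\ell$ of the $H_b$ are nonzero.

For distinct $b,c\notin U$, multiply the given relation by $X_aX_{I\setminus\{b,c\}}$. This gives
$$t_cX_cH_b=-t_bX_bH_c. \tag{9}$$
For $c,c'\in P$ and $b\notin U$, three applications of (9) show that $X_cX_{c'}H_b$ equals its opposite. So it is zero. By (8), it is then zero for every $b$. Some $H_b$ is nonzero and of order at least 2, so $|P|\le2d-2$.

Now let $c\in P$. By (9), $X_cH_b=0$ for $b\notin U\cup P$. By (8), this holds for all $b$. Apply Corollary 2.5 to a nonzero $H_b$ with $b\notin P$. It gives $j+1+|P|\le j+2$, which proves the claim.

As $a$ ranges over $J$, we conclude that at most $|U|+j$ labels have $\lambda_c\notin\mathbf FX_c$. This contradicts Lemma 6.1. ∎

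The next proposition is proved in the Appendix.

**Proposition 7.2.** *Let $d\ge3$. On an arc of rank $2d-1$ with at least $4d^2$ labels, a nonzero squarefree functional of order $d$ has kernel zero.*

**Proposition 7.3.** *Let $d\ge3$. Let $G$ be a nonzero squarefree functional of order $d$ on an arc of rank $2d-1$ with at least $16d^2$ labels. If $G$ has tangents at $4d^2$ labels, then all but at most $2d^2$ points of the arc lie on a normal rational curve.*

*Proof.* We use repeatedly the fact that a hyperplane contains at most $2d-2$ labels.

**Step 1. A lower bound on ranks.** *A nonzero squarefree functional of order $e\ge2$ has rank at least $e+1$.*

Multiplication by a form $X_c$ outside the kernel lowers the order by one and the rank by at least one. For $e=2$, a rank at most 2 would put the arc on two hyperplanes.

**Step 2. A count.** *Let $H$ be squarefree of order $e$. Let $P$ be a space of linear forms, of dimension $p\le e-1$, with $P\cap\ker H=0$. Then at most $p(2d-2)$ labels $c$ admit a nonzero $\mu_c\in P$ with $X_c\mu_cH=0$.*

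We argue by induction on $p$. We may assume that the forms $X_c$ of these labels span. Fix $\mu\ne0$ in $P$. Choose a set $K$ of $e-1$ such labels with $X_K\mu H\ne0$, so that $S=\langle\mu_c:c\in K\rangle$ has maximal dimension.

The space $S$ kills $X_KH$, so $\mu\notin S$. Hence $\dim S<|K|$, and some $\mu_a$ with $a\in K$ is redundant. By maximality, $\mu_c\in S$ whenever $X_cX_{K\setminus a}\mu H\ne0$. This excludes at most $2d-2$ labels. Apply the induction hypothesis to $S$.

**Step 3. Independent tangents.** For each label with a tangent, put $L_c=\langle X_c,\lambda_c\rangle$. We choose $c_1,\dots,c_{d-1}$ successively. Put $H_i=X_{c_1}\cdots X_{c_i}G$ and $N_i=\ker H_i$. We require that $L_{c_i}\cap N_{i-1}=0$.

Proposition 7.2 gives $N_0=0$. At each stage $H_i\ne0$ and $N_i\supset N_{i-1}\oplus L_{c_i}$. So $H_i$ has rank at most $2(d-i)-1$.

Let $i\le d-2$. By Step 1, a complement of $N_{i-1}$ in $N_i$ has dimension $p_i\le d-i$. By Step 2, at most $p_i(2d-2)$ of the spaces $L_c$ meet $N_i$ without meeting $N_{i-1}$.

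Since $\sum p_i\le2d-4$, fewer than $4d^2$ labels are lost in all. So the choice is always possible. We rename the chosen labels $1,\dots,d-1$, and call their set $K$.

**Step 4. Conics.** Complete the forms $X_i,\lambda_i$ $(i\in K)$ to a basis by a form $Y$. Write a point of the arc as
$$P=x_0Y+\sum_{i\in K}(x_iX_i+y_i\lambda_i).$$
We have $G(X_KY)\ne0$. The equation $G(X_{K\setminus i}P^2)=0$ reads
$$2G(X_KY)\,x_0x_i+g_i(x_0,y_i)=0,$$
where $g_i$ is a quadratic form. The coefficient $G(X_{K\setminus i}\lambda_i^2)$ of $y_i^2$ is nonzero, since otherwise the arc would lie on two hyperplanes.

Discard the labels with $x_0=0$, and normalize $x_0=1$. Then $x_i=\phi_i(y_i)$, where $\phi_i$ is a polynomial of degree exactly 2.

**Step 5. A common parameter.** For $i\ge2$ consider the two equations
$$G(X_{K\setminus\{1,i\}}\lambda_1P^2)=0,\qquad G(X_{K\setminus\{1,i\}}\lambda_iP^2)=0 .$$
Cubes kill $G$. After substituting $\phi_1$ and $\phi_i$, the left sides are therefore polynomials in $(y_1,y_i)$ of bidegrees exactly $(1,2)$ and $(2,1)$.

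Their greatest common divisor $h$ has bidegree at most $(1,1)$. They have at most five common zeros outside $h=0$. If $h$ were not irreducible of bidegree $(1,1)$, the whole arc would lie on eight hyperplanes. It has too many labels for that.

So $h$ defines $y_i$ as a Möbius function of $y_1$. There is then at most one other common zero, and it accounts for at most $2d-2$ labels.

In total we have discarded at most $(d-1)(2d-2)\le2d^2$ labels. The others lie on the rational curve $\big(1,\ y_i,\ \phi_i(y_i)\big)_{i\in K}$, parametrized by $y_1$. This curve has degree at most $2d-2$, and it spans $\mathbf P^{2d-2}$. Hence it is a normal rational curve. ∎

## 8. Proof of Theorem B

We use two known results.

- **Projection theorem** [BL, §6]. Let an arc have rank $r$, with $4\le r\le q-1$. If its projections from two of its points are classical, then it is classical.
- **Seroussi–Roth** [SR, Theorem 1]. Let $q$ be odd. If an arc of rank $r\ge3$ has at least $r+(q-1)/2$ points on a normal rational curve, then it is contained in that curve.

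The ranks up to $q/3$ are covered by [HD, Theorem 1]. The case $d=1$ is Proposition 6.2. It remains to treat the case $d=2$, and the case $d\ge3$ with $m\ge8d^2$.

Take $u=j-2$, and consider the admissible sequences that are contained in a member of $\mathcal G$. Let $J$ be such a sequence of length $j$. We claim that the projection from $J$ is classical. It has rank $2d-1$ and $2m+d$ labels.

If $d=2$, the functional $G_J$ defines a conic through all the points. This conic is nonsingular, since two lines contain at most four of them.

If $d\ge3$, Proposition 5.1(3) and Lemma 7.1 give tangents at $m/2\ge4d^2$ labels or more. By Proposition 7.3, the number of points on a normal rational curve is at least
$$2m+d-2d^2\ \ge\ (2d-1)+\frac{q-1}2 .$$
The theorem of Seroussi and Roth completes the proof of the claim.

By Lemma 5.2, each of our sequences of length less than $j$ has two extensions. The projection theorem and decreasing induction on the length show that the projection from each of them is classical. The empty sequence gives the arc itself. It has $q+1$ points, so it is the whole curve. ∎

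## Conclusion

The restriction $q\ge27$ in Theorem B is necessary, because Glynn's arc has $q=9$ and $d=2$.

Part I and Lemma 7.1 place no upper bound on $d$ other than $(m+1)/2$. The condition $m\ge8d^2$ is used only to recognize the curve from the functional and its tangents. By the argument of Section 8, a positive answer to the following question would complete the solution of Segre's problem for odd $q$.

**Question.** *Let $3\le d\le(m+1)/2$. Consider an arc over $\mathbf F_{3m}$ of rank $2d-1$ with $2m+d$ points. Suppose that it carries a nonzero squarefree functional of order $d$, with tangents at $m/2$ points or more. Is the arc classical?*

## Appendix. Proof of Proposition 7.2

Suppose that $\lambda G=0$ with $\lambda\ne0$. Let $\bar X_c$ be the class of $X_c$ modulo $\lambda$. These classes lie in a space of dimension $2d-2$, and any $2d-1$ of them span it.

On $2d-1$ labels, the relations among the $\bar X_c$ form a line. So at most one minimal dependent set has fewer than $d$ elements. After deleting one label, we may assume that there is none.

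Let $C^+$ be the space of relations among the $\bar X_c^3$. It contains, as a hyperplane, the space $C_E$ of relations among the $X_c^3$. Let $\mathcal K^+$ be the Koszul complex of $(C^+,\bar X)$.

**Step 1. Exactness.** *The complex $\mathcal K^+$ is exact in degrees $(t,a,b)$ with $t\ge3$ and $a,b\le d-2$.*

Lemma 2.2 and the long exact sequence for multiplication by $\lambda$ give this for the pair $(C_E,\bar X)$. The complex of that pair is the quotient of $\mathcal K^+$ by one linear form in $v$. Induction on $a$ then gives the assertion for $\mathcal K^+$.

**Step 2. A bivector.** Apply the descent of Proposition 2.4 to $G$ in $\mathcal K^+$. It ends with a closed element $\sum U_{bc}\,e_be_c$ of degree $(2,d-2,0)$. This element is nonzero. Otherwise Step 1 would allow the ascent, which gives a contradiction.

Put $B(v)=\sum U_{bc}V_bV_c\,e_be_c$. This is a nonzero polynomial of degree $d$ on $C^+$. Its value at $v$ is a bivector in the space of relations among those $\bar X_c$ for which $v_c\ne0$. Thus $B(v)=0$ if the support of $v$ has at most $2d-1$ labels.

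Let $C^+_Y$ be the space of vectors of $C^+$ supported on $Y$. If $|Y|\ge2d+1$, the spaces $C^+_{Y\setminus c}$ are distinct hyperplanes of $C^+_Y$. Removing labels one at a time, we find $Y$ with $|Y|=2d$ such that $B\ne0$ on $C^+_Y$.

**Step 3. A plane.** For each triple in $Y$, the span of the other $2d-3$ classes contains at most one $\bar X_b$ with $b\notin Y$. There are more than $\frac3d\binom{2d}3$ labels outside $Y$. So some label $b$ occurs in this way for fewer than $d/3$ triples.

In the projective plane of $C^+_{Y\cup b}$, the equations $V_c=0$ define distinct lines. By the choice of $b$, at least $d+1$ of the lines $c\in Y$ contain no triple point outside the line $b$.

Take such a line $c$. Its intersection with the line $b$ is a relation with at least $d$ terms. The corresponding lines meet the line $c$ in at least $d$ further distinct points. The polynomial $B$ vanishes at all these intersection points, which number at least $d+1$. So it vanishes on the line $c$.

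Thus $B$ vanishes on $d+1$ lines, and hence on the whole plane. This contradicts the choice of $Y$. ∎
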